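\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\bar\nabla}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Curved Cartan algebroids]{Curved Cartan algebroids\\ as infinitesimal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Blaom, a Lie algebroid with a flat Cartan connection is locally an action algebroid. We show that the curvature need only vanish along the kernel of an invariant transverse metric. In particular, no curvature hypothesis is needed when a Riemannian metric is preserved. If a fiber metric is preserved too, the connection is locally gauge equivalent to a flat one exactly when its curvature class vanishes locally.

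We also determine limits of this phenomenon. For an algebraic group $K$, the Cartan algebroids preserving a $K$-structure and a system of geodesics are all locally action algebroids if and only if the Lie algebra of $K$ has no non-zero nilpotents. With no invariant structure, a Cartan algebroid is stably an action algebroid wherever its isotropy has trivial center, but in general it need not even be locally integrable.
\end{abstract}
\maketitle

\section{Introduction}
Which Lie algebroids come from actions of Lie algebras? Blaom's answer \cite[Theorem A]{Blaom06} uses connections compatible with the bracket, called \emph{Cartan connections}. A Lie algebroid with such a connection $\nabla$ is locally isomorphic to an action algebroid with its canonical connection if and only if $\nabla$ is flat.

When $\nabla$ is curved, this theorem says nothing about the underlying Lie algebroid, which might carry another Cartan connection that is flat. We ask what a \emph{curved} Cartan connection implies.

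Our main result is that curvature is harmless in every direction measured by an invariant metric. Suppose a Cartan algebroid preserves the transverse metric $\sigma$ of a Riemannian foliation. If the curvature vanishes along $\ker\sigma$, then the algebroid is locally an action algebroid. The case $\sigma=0$ is the local part of Blaom's theorem. At the other extreme, \emph{every} Cartan algebroid preserving a Riemannian metric is locally the action algebroid of a Lie algebra acting by Euclidean motions. This holds at singular points as well as regular ones, with no assumption on the isotropy or on integrability.

The best conceivable statement would be that every Cartan algebroid is locally an action algebroid. We show that this is false, even at generic points and even when the Minkowski metric is preserved. For geometries with an invariant system of geodesics, we find exactly which structure groups make it true.

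\subsection*{Paper outline}
Sect.\,\ref{s2} proves the main result, Theorem A. In Sect.\,\ref{s3} we construct counterexamples from nilpotent endomorphisms and prove the classification, Theorem B. It shows in particular that an invariant metric of signature $(p,q)$ suffices precisely when $pq=0$ or $p=q=1$.

Sect.\,\ref{s4} returns to the given connection. Theorem C says that, in the presence of invariant metrics on base and fibers, the only local obstruction to flattening $\nabla$ by a gauge transformation is the cohomology class of its curvature. It follows that every curved Yang--Mills--Higgs theory can be flattened locally.

In Sect.\,\ref{s5} we assume no invariant structure, but allow multiplication by a tangent bundle. Theorem D shows that only the center of the isotropy can then be an obstruction, and that this obstruction does occur.

\subsection*{Background}
Blaom's theorem has been globalized and integrated to groupoids in \cite{Blaom13,Blaom16,CSS}, always under the flatness hypothesis; see \cite{AMS} for a recent account. Recognizing action algebroids is also the first step in Weinstein's linearization problem \cite{Weinstein}, solved for compact semisimple isotropy by Monnier and Zung \cite{MZ}.

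Cartan algebroids with invariant metrics were introduced by Kotov and Strobl \cite{KS15,KS16,KS18}. Given metrics on both base and fibers, and an integrating groupoid, they give a sufficient condition for the groupoid to be Riemannian in the sense of del Hoyo and Fernandes, whose linearization theorem \cite{dHF} then applies. This is the closest precedent for Theorem A that we know. We need neither the groupoid nor the fiber metric. The flattening problem of Sect.\,\ref{s4} is the subject of Fischer's thesis \cite{Fischer}, where it is solved locally for tangent bundles and Lie algebra bundles.

Our use of Euler vector fields follows the approach to normal forms of Bursztyn, Lima and Meinrenken \cite{BLM}.

\section{Symmetry without flatness}\label{s2}

\subsection{Cartan algebroids}\label{conv}
All objects are smooth. Let $\g$ be a Lie algebroid over $M$ with anchor $\#$. A connection $\nabla$ on $\g$ determines $\g$-connections on $\g$ and $TM$,
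\[
 \bn_XY=\nabla_{\#Y}X+[X,Y],\qquad \bn_XV=\#\nabla_VX+[\#X,V],
\]
and hence on tensors. They satisfy $\#\bn_XY=\bn_X\#Y$. One calls $\nabla$ a \emph{Cartan connection}, and $(\g,\nabla)$ a \emph{Cartan algebroid}, if
\begin{equation}\label{compat}
 \nabla_V[X,Y]=[\nabla_VX,Y]+[X,\nabla_VY]+\nabla_{\bn_YV}X-\nabla_{\bn_XV}Y.
\end{equation}
This condition is tensorial, so it can be checked on a frame, and it makes both $\g$-connections representations \cite[\S5.3]{Blaom06}. A tensor is \emph{preserved}, or \emph{invariant}, if $\bn$ annihilates it. We write
\[
 R(V,W)=\nabla_V\nabla_W-\nabla_W\nabla_V-\nabla_{[V,W]}
\]
for the curvature of $\nabla$.

A \emph{Lie frame} is a frame of $\g$ with constant structure functions. Such a frame is the same as an isomorphism with an action algebroid $\g_0\times M$. We say $\g$ is \emph{locally an action algebroid} if it has a Lie frame near each point. The frame is not required to be $\nabla$-parallel.

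\subsection{Orbits}\label{orbits}
Call an embedded submanifold $S\subset M$ \emph{invariant} if $\#(\g|_S)\subset TS$. Then $\g_S:=\g|_S$ is a Lie algebroid, restriction of sections preserves brackets, and representations and Cartan connections restrict to $S$.

We use two standard facts \cite{CF,Mackenzie}. First, each $m\in M$ lies in a \emph{plaque}: an embedded ball $S$ with $\#(\g|_S)=TS$. Second, a transitive Lie algebroid is locally trivial. So, for a small plaque,
\begin{equation}\label{triv}
 \g_S\cong TS\times\h,
\end{equation}
where $\h=\ker\#_m$ is the isotropy algebra at $m$. The isomorphism can be taken to be the identity on $\h$.

In particular, $\g_S$ has a Lie frame, made of coordinate vector fields and a basis of $\h$. Also, a representation of $\g_S$ is a flat bundle on which $\h$ acts by parallel endomorphisms. Hence $\h$-invariant subspaces and $\h$-equivariant maps at $m$ extend uniquely to invariant subbundles and equivariant bundle maps over $S$.

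\subsection{Radial sections}\label{radial}
Let $(\g,\nabla)$ be a Cartan algebroid and $S$ an invariant submanifold. A \emph{tube} around $S$ is an open set $U\supset S$ identified with a fiberwise star-shaped neighborhood of the zero section in a vector bundle $\pi\colon\nu\to S$. Let $E$ be its Euler vector field.

A section $X$ of $\g|_U$ is \emph{radial} if $\nabla_EX=0$. By parallel transport along rays, each section of $\g_S$ has a unique radial extension. This identifies $\g|_U$ with $\pi^*\g_S$.

\begin{lemma}
Suppose that, for every $X$, the vector field $\bn_XE$ is a multiple of $E$ on $U\setminus S$. Then radial extension preserves brackets. In particular, each Lie frame of $\g_S$ extends to a Lie frame of $\g|_U$.

If $\bn E=0$, then moreover the anchors of radial sections are linear vector fields on $\nu$.
\end{lemma}
\begin{proof}
Put $V=E$ in \eqref{compat}, with $X$ and $Y$ radial. All four terms on the right vanish on $U\setminus S$, so $[X,Y]$ is radial. Its restriction to $S$ is $[X|_S,Y|_S]$. This proves the first claim.

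If $\bn E=0$ and $X$ is radial, then $[\#X,E]=\bn_XE=0$. A smooth vector field on $U$ commuting with $E$ is linear.
\end{proof}

\subsection{Invariant metrics}\label{metrics}
For a torsion-free connection $D$ on $TM$, define
\[
 A_XV:=D_V\#X-\#\nabla_VX.
\]
This is tensorial in $X$ and $V$, and
\begin{equation}\label{A}
 \bn_XV=D_{\#X}V-A_XV.
\end{equation}
If $X$ is $\nabla$-parallel along a curve $\gamma$, then
\begin{equation}\label{along}
 D_{\dot\gamma}\#X=A_X\dot\gamma.
\end{equation}

\begin{proposition}
Suppose $(\g,\nabla)$ preserves a pseudo-Riemannian metric $\sigma$, non-degenerate on an invariant submanifold $S$. Then the Euler field of the tube defined by the normal exponential map satisfies $\bn E=0$.
\end{proposition}
\begin{proof}
Take $D$ to be the Levi-Civita connection. By \eqref{A}, each $A_X$ is skew. Let $X$ be radial and let $\gamma$ be a geodesic leaving $S$ orthogonally. By \eqref{along},
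\[
 \frac{d}{d\tau}\,\sigma(\#X,\dot\gamma)=\sigma(A_X\dot\gamma,\dot\gamma)=0.
\]
Initially $\#X$ is tangent to $S$, so $\sigma(\#X,\dot\gamma)=0$ throughout. (This persistence of orthogonality is due to Kotov and Strobl \cite{KS16}.) Since radial sections span $\g|_U$, we get $\sigma(\#X,E)=0$ for every section $X$.

Define $f(\exp v)=\frac12\sigma(v,v)$. The Gauss lemma gives $df=\sigma(E,\cdot)$. Hence $\#X(f)=0$ for all $X$, and
\[
 (\bn_Xdf)(V)=V(\#X(f))-(\#\nabla_VX)(f)=0.
\]
As $\sigma$ is invariant and non-degenerate, $\bn_XE=0$.
\end{proof}

Together with Lemma \ref{radial}, this linearizes $\g$ around $S$. If $\sigma$ is Riemannian, it does so around every invariant submanifold.

\subsection{Where curvature can obstruct symmetry}\label{main}
A \emph{transverse metric} is a positive semi-definite symmetric two-tensor $\sigma$ of constant rank such that $\Lie_V\sigma=0$ for all sections $V$ of $\ker\sigma$. The extreme examples are $\sigma=0$ and Riemannian metrics.

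\begin{theoremA}
Let $(\g,\nabla)$ be a Cartan algebroid preserving a transverse metric $\sigma$. If $R(V,\cdot)=0$ for all $V\in\ker\sigma$, then $\g$ is locally an action algebroid. In particular, every Cartan algebroid preserving a Riemannian metric is locally an action algebroid.
\end{theoremA}
\begin{proof}
If $\sigma$ is Riemannian, apply Proposition \ref{metrics} and Lemma \ref{radial} to a plaque, which has a Lie frame by \eqref{triv}.

In general, the condition $\Lie_V\sigma=0$ makes $F=\ker\sigma$ involutive. In a foliation chart $p\colon B\times C\to B$, with $C$ a ball, it also gives $\sigma=p^*\sigma_B$ for a Riemannian metric $\sigma_B$. Call $X$ \emph{basic} if $\nabla_VX=0$ for all $V\in F$. Since $\nabla$ is flat along $F$, the basic sections are the sections of a vector bundle $\g_B$ over $B$, and $\g=p^*\g_B$ on the chart.

Invariance of $\sigma$ implies that $\bn$ preserves $F$. Let $X,Y$ be basic, let $W$ be a projectable vector field, and let $V\in\Gamma(F)$. Then:
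\begin{itemize}
\item $[\#X,V]=\bn_XV$ lies in $F$, so $\#X$ is projectable;
\item $\nabla_V[X,Y]=0$ by \eqref{compat}, so $[X,Y]$ is basic;
\item $\nabla_V\nabla_WX=R(V,W)X+\nabla_W\nabla_VX+\nabla_{[V,W]}X=0$, so $\nabla_WX$ is basic.
\end{itemize}
Thus anchor, bracket and connection descend, making $\g_B$ a Cartan algebroid that preserves $\sigma_B$. By the Riemannian case it has local Lie frames, and these pull back to Lie frames of $\g$.
\end{proof}

When $\sigma=0$, the space $B$ is a point and the frame obtained is parallel, as in Blaom's theorem. In the Riemannian case the action can be described.

\begin{corollary}
Near a given point, a Lie algebroid admits a Cartan connection preserving a Riemannian metric if and only if it is isomorphic to the action algebroid of a Lie algebra acting by Euclidean Killing fields.
\end{corollary}
\begin{proof}
For such an action, the canonical flat connection preserves the Euclidean metric. Conversely, around a plaque $S$ the anchors of radial sections are linear, so they define a representation of $TS\times\h$ on $\nu$. They annihilate $f$, so this representation is orthogonal. Trivialize $\nu$ using its $TS$ part. Our Lie frame then acts on $S\times\nu_m$ by translations of $S$ and skew endomorphisms of $\nu_m$.
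\end{proof}

\begin{remark}
The Lie frame exists on the whole tube. So if the invariant Riemannian metric is complete and non-positively curved, $M$ is simply connected, and the anchor vanishes at some point, then $\g$ is \emph{globally} an action algebroid. Simple connectivity alone is not enough. An orthonormal parallelism of $S^7$ defines a Cartan connection on $TS^7$ \cite[\S3.1]{Blaom06} preserving the round metric, but $S^7$ is not a Lie group.
\end{remark}

\section{Structures that force symmetry}\label{s3}
We now ask which other geometric structures can take the place of a Riemannian metric.

\subsection{Invariant geodesics}\label{geod}
Say that $(\g,\nabla)$ \emph{preserves the geodesics} of an affine connection $D$ on $M$ if $\#X$ is a Jacobi field whenever $X$ is $\nabla$-parallel along a geodesic. This depends only on the geodesics, so we take $D$ torsion-free. For an action algebroid with its canonical connection, it says that the action is by affine vector fields.

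\begin{proposition}
Suppose $(\g,\nabla)$ preserves the geodesics of $D$. Let $S$ be a plaque through $m$. If $T_mS$ has an $\h$-invariant complement in $T_mM$, then $\g$ has a Lie frame near $m$.
\end{proposition}
\begin{proof}
By \ref{orbits}, the complement extends to a $\g_S$-invariant complement $\nu$ of $TS$ in $TM|_S$. The exponential map of $D$, restricted to $\nu$, defines a tube.

Let $X$ be radial. The derivation $\bn_X$ of $\nu$ determines a linear vector field $Z$ on $\nu$. By \eqref{A}, its integral curves $v(s)$ cover those of $\#X|_S$ and satisfy $D_sv=A_Xv$. The variation of geodesics $\exp(\tau v(s))$ shows that $\exp_*Z$ is, along $\exp(\tau v)$, the Jacobi field with initial value $\#X$ and initial derivative $A_Xv$.

By hypothesis and \eqref{along}, $\#X$ is the Jacobi field with the same initial data. Hence $\#X=\exp_*Z$, and $\bn_XE=[\#X,E]=0$. Radial sections span, so Lemma \ref{radial} applies.
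\end{proof}

\subsection{Examples from nilpotent endomorphisms}\label{nilp}
Let $N\neq0$ be a nilpotent endomorphism of $\R^n$, of rank $\ell$. Choose linear functions $s,t$ on $\R^n$ with
\[
 s\circ N=t\neq0,\qquad t\circ N=0.
\]
Let $\mathfrak b$ be the Lie algebra spanned by the linear vector field $\xi(x)=Nx$ and the constant vector fields $u\in\operatorname{im}N$. It has dimension $\ell+1$ and annihilates $t$. Also $\xi(s)=t$ and $[\mathfrak b,\mathfrak b]\subset\operatorname{im}N$.

Put $k=\ell+2$ and $p_i(t)=t^{i-1}$ for $1\le i\le k$. Enlarge the action algebroid $\mathfrak b\times\R^n$ by frame elements $z_1,\dots,z_k$ with zero anchor and brackets
\[
 [\xi,z_i]=p_i(t)z_i,\qquad [u,z_i]=0,\qquad [z_i,z_j]=0.
\]
The Jacobi identity holds because $\mathfrak b$ annihilates $t$ and $[\mathfrak b,\mathfrak b]\subset\operatorname{im}N$. Call the resulting Lie algebroid $\g_N$. It is regular, its orbits being the cosets of $\operatorname{im}N$. Define a connection by
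\[
 \nabla X=0\quad(X\in\mathfrak b),\qquad \nabla z_i=\alpha_i\otimes z_i,\quad \alpha_i:=p_i'(t)\,ds.
\]

\begin{proposition}
The connection $\nabla$ is a Cartan connection, but $\g_N$ is not an action algebroid over any non-empty open set.
\end{proposition}
\begin{proof}
We have $\bn_XV=[X,V]$ for $X\in\mathfrak b$, and $\bn_{z_i}V=0$. Both sides of \eqref{compat} vanish on pairs from $\mathfrak b$ and on pairs $(z_i,z_j)$. On a pair $(X,z_i)$ with $[X,z_i]=cz_i$, it reduces to
\begin{equation}\label{dc}
 dc=\Lie_X\alpha_i.
\end{equation}
This holds because $\Lie_\xi\alpha_i=p_i'(t)\,dt$ and $\Lie_u\alpha_i=0$.

Suppose $\g_N|_U\cong\g_0\times U$, so that $\g_0$ has dimension $d=k+\ell+1$. The isotropy algebra at $x\in U$ is then a subalgebra of $\g_0$. It contains the $z_i$ and the element $e_x=\xi-u$, where $u$ is the constant field with value $Nx$. So the eigenvalues of $\ad e_x$ on $\g_0$, counted with multiplicity, include
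\[
 1,\ t(x),\ \dots,\ t(x)^{k-1}.
\]
Taking $t(x)\neq0$ shows that the rank of $\g_0\otimes\mathbb C$, which is the least multiplicity of the eigenvalue zero of an inner derivation, is at most $d-k=k-1$.

A Cartan subalgebra $\mathfrak c$ of $\g_0\otimes\mathbb C$ therefore has dimension at most $k-1$. On $\mathfrak c$ the eigenvalues of $\ad$ are linear functions, and the conjugates of $\mathfrak c$ are dense \cite[Ch.\,VII, \S\S2--3]{Bourbaki}. By continuity, every ordered list of eigenvalues of an inner derivation lies in a fixed finite union of subspaces of $\mathbb C^d$ of dimension at most $k-1$.

Projecting to $k$ coordinates, we find that the vectors $(1,t(x),\dots,t(x)^{k-1})$, for $x\in U$, lie in finitely many hyperplanes of $\mathbb C^k$. Then $t$ takes finitely many values on $U$, a contradiction.
\end{proof}

For $n=2$ we have $\xi=t\partial_s$, and $\g_N$ preserves the transverse metric $dt^2$. So the curvature hypothesis in Theorem A cannot be omitted, even when $\ker\sigma$ has rank one.

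\begin{remark}
Nor does an invariant inner product at one point suffice. On $\R^2$, with polar coordinates $(r,\phi)$, take a frame $e,z$ with
\[
 \#e=(1+r^2)\partial_\phi,\quad \#z=0,\quad [e,z]=\tfrac12r^4z,\quad
 \nabla e=0,\quad \nabla z=r^2d\phi\otimes z.
\]
This is a Cartan algebroid, by the computation leading to \eqref{dc}. Its isotropy at the origin is abelian and acts by rotations. If it were $\g_0\times U$ near the origin, then $\g_0$ would be abelian, so stabilizers would be constant along each small circle. A generator of the stabilizer would be a nowhere zero section $hz$ along the circle commuting with $e$. But $(1+r^2)\partial_\phi h+\frac12r^4h=0$ has no non-zero periodic solution.
\end{remark}

\subsection{The classification}\label{class}
Let $K\subset\operatorname{GL}(n,\R)$ have Lie algebra $\mathfrak k$. A Cartan algebroid \emph{preserves} a $K$-structure on $M$ if the matrices of the operators $\bn_X$ on $TM$, in local frames of the structure, lie in $\mathfrak k$.

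\begin{theoremB}
For a real algebraic group $K\subset\operatorname{GL}(n,\R)$, the following are equivalent:
\begin{enumerate}
\item Every Cartan algebroid preserving a $K$-structure and the geodesics of some affine connection is locally an action algebroid.
\item $\mathfrak k$ contains no non-zero nilpotent endomorphism.
\end{enumerate}
For $K=\operatorname{O}(p,q)$ the hypothesis on geodesics can be deleted. That is, all Cartan algebroids preserving a metric of signature $(p,q)$ are locally action algebroids if and only if $pq=0$ or $p=q=1$.
\end{theoremB}
\begin{proof}
Suppose $N\in\mathfrak k$ is nilpotent and non-zero. In the standard frame of $\R^n$, the algebroid $\g_N$ acts by multiples of $N$, so it preserves the flat $K$-structure. A section parallel along a straight line has constant $\mathfrak b$-component. Its anchor is thus the restriction of an affine vector field, and is a Jacobi field. By Proposition \ref{nilp}, (1) fails.

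Assume (2). As $K$ is algebraic, $\mathfrak k$ contains the Jordan components of its elements, so all its elements are semisimple. Let $\mathfrak l\subset\mathfrak k$ be a subalgebra, with radical $\mathfrak r$. The elements of $[\mathfrak l,\mathfrak r]$ are nilpotent, hence zero. So $\mathfrak l$ is reductive and its center acts semisimply. Therefore $\R^n$ is a completely reducible $\mathfrak l$-module \cite[Ch.\,I, \S\S5.3, 6.5]{Bourbaki}. Applying this to the image of $\h$ in $\mathfrak{gl}(T_mM)$, we obtain (1) from Proposition \ref{geod}.

Now let $K=\operatorname{O}(p,q)$. If $p,q\ge1$ and $p+q\ge3$, then $\mathfrak k$ contains a copy of $\mathfrak{so}(1,2)$, and hence a non-zero nilpotent. If $pq=0$, use Theorem A.

Finally, let $p=q=1$, and let $S$ be a small plaque through $m$. If $T_mS$ is non-degenerate, use Proposition \ref{metrics} and Lemma \ref{radial}. Otherwise $T_mS$ is a null line, and there is a null vector field $W$ transverse to $S$ near $m$. Invariance of $\sigma$ gives $\sigma(\bn_XW,W)=0$, so $\bn_XW$ is a multiple of $W$. The flow of $W$ defines a tube whose Euler field is a non-zero multiple of $W$ off $S$. Lemma \ref{radial} applies again.
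\end{proof}

By Theorem A, the hypothesis on geodesics can also be deleted when $K$ is compact. We have not determined whether it can be deleted for every $K$ satisfying (2). The conformal group of a definite metric is the main undecided case.

\section{Flattening the connection}\label{s4}
Theorem A produces a flat Cartan connection. We now ask when the given connection can be transformed into a flat one.

\subsection{Gauge transformations}\label{gauge}
Let $\nabla$ be a connection on $\g$. Let $\lambda\colon TM\to\g$ be a bundle map such that $\Lambda:=1-\lambda\#$ is invertible. The \emph{gauge transform} of $\nabla$ is
\[
 \nabla^\lambda_VX:=\nabla_VX-\Lambda^{-1}(\bn_X\lambda)V.
\]
Up to parametrization, these are Fischer's field redefinitions \cite{Fischer}. Since $\bn_X\Lambda=-(\bn_X\lambda)\#$, the induced $\g$-connection on $\g$ changes by conjugation:
\begin{equation}\label{conj}
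 \bn^\lambda_XY=\Lambda^{-1}\bn_X(\Lambda Y).
\end{equation}

More generally, if $\nabla'_VX=\nabla_VX+b_XV$, then for $\mu\in\Gamma(\Hom(TM,\g))$,
\begin{equation}\label{change}
 \bn'_X\mu=\bn_X\mu+b_X\#\mu-\mu\#b_X.
\end{equation}
Substituting $b_X=-\Lambda^{-1}\bn_X\lambda$ gives $(\nabla^\lambda)^{\lambda'}=\nabla^{\lambda+\Lambda\lambda'}$. So gauge equivalence is an equivalence relation. The next lemma is a version of Moser's argument.

\begin{lemma}
Let $\nabla^\tau$ and $\mu_\tau\colon TM\to\g$ be smooth families, $0\le\tau\le1$, with
\[
 \frac{d}{d\tau}\nabla^\tau_VX=-(\bn^\tau_X\mu_\tau)V.
\]
Then $\nabla^1$ is gauge equivalent to $\nabla^0$.
\end{lemma}
\begin{proof}
Solve the pointwise linear equation $\dot\lambda=(1-\lambda\#)\mu$ with $\lambda_0=0$. Then $\dot\Lambda=-\Lambda\mu\#$, so $\Lambda$ stays invertible. Fix $X$ and put $b=-\Lambda^{-1}\bn^0_X\lambda$. Differentiating $\Lambda b=-\bn^0_X\lambda$ gives
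\[
 \dot b=-\bn^0_X\mu-b\#\mu+\mu\#b,\qquad b_0=0.
\]
By \eqref{change}, $\nabla^\tau X-\nabla^0X$ solves the same initial value problem. Hence $\nabla^\tau=(\nabla^0)^{\lambda_\tau}$.
\end{proof}

\subsection{The transitive case}\label{trans}
We first flatten the connection along a plaque.

\begin{lemma}
Let $(\g_S,\nabla^S)$ be a transitive Cartan algebroid. Suppose that $\h$ has an $\h$-invariant complement $C$ in the fiber at $m$. Then near $m$, $\nabla^S$ is gauge equivalent to a flat Cartan connection.
\end{lemma}
\begin{proof}
The Lie algebra $\h\ltimes C$, with $C$ abelian, acts transitively on $C$ with stabilizer $\h$ at the origin. By \eqref{triv}, its action algebroid is locally isomorphic to $\g_S$. This gives a flat Cartan connection $\nabla'$ on $\g_S$ near $m$, for which the fiber at $m$ is again the $\h$-module $\h\oplus C$.

Choose an isomorphism between the two modules that is the identity on $\h$. By \ref{orbits}, it extends to a bundle automorphism $\Lambda$ with $\Lambda\bn^S_X=\bn'_X\Lambda$. The two representations agree on $\ker\#$, so by uniqueness of extensions $\Lambda$ is the identity there. Thus $\Lambda=1-\lambda\#$ for some $\lambda\colon TS\to\g_S$.

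By \eqref{conj}, $(\nabla')^\lambda$ and $\nabla^S$ induce the same representation on $\g_S$. Since $\nabla_{\#Y}X=\bn_XY-[X,Y]$ and $\#$ is surjective, they are equal.
\end{proof}

\subsection{The curvature class as the local obstruction}\label{classobs}
The curvature of a Cartan connection is a one-cocycle of $\g$ with values in $\bigwedge^2T^*M\otimes\g$; see \cite[\S2.3]{AMS}. It is \emph{exact} if there is a $\g$-valued two-form $\zeta$ on $M$ with
\begin{equation}\label{exact}
 R(V,W)X=-(\bn_X\zeta)(V,W).
\end{equation}

\begin{theoremC}
Let $(\g,\nabla)$ be a Cartan algebroid preserving a Riemannian metric on $M$ and an inner product on $\g$. Then $\nabla$ is gauge equivalent near $m$ to a flat Cartan connection if and only if its curvature is exact near $m$.
\end{theoremC}
\begin{proof}
Assume \eqref{exact}. Take a small plaque $S$ through $m$ and the tube $U$ of Proposition \ref{metrics}. Identify $\g|_U$ with $\pi^*\g_S$ by radial extension, and let $\nabla^S$ be the restriction of $\nabla$ to $S$.

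Let $\delta_\tau\colon U\to U$ be fiberwise multiplication by $\tau\in[0,1]$, lifted to $\pi^*\g_S$ by the identity on fibers. By Lemma \ref{radial}, for $\tau>0$ this lift is a Lie algebroid isomorphism onto its image. The connections $\nabla^\tau:=\delta_\tau^*\nabla$ form a smooth family from $\nabla^0=\pi^*\nabla^S$ to $\nabla^1=\nabla$.

In a radial frame the connection form $a$ of $\nabla$ satisfies $\iota_Ea=0$. Hence $\Lie_Ea=\iota_E(da+a\wedge a)=\iota_ER$, and so
\[
 \tau\frac{d}{d\tau}\nabla^\tau=\delta_\tau^*(\iota_ER).
\]
Because $\bn E=0$, equation \eqref{exact} gives $R(E,V)X=-(\bn_X(\iota_E\zeta))V$. Pulling back by $\delta_\tau$, we obtain
\[
 \frac{d}{d\tau}\nabla^\tau_VX=-(\bn^\tau_X\mu_\tau)V,
 \qquad \mu_\tau:=\tau^{-1}\delta_\tau^*(\iota_E\zeta).
\]
Since $E$ vanishes on $S$, the family $\mu_\tau$ extends smoothly to $\tau=0$. By Lemma \ref{gauge}, $\nabla$ is gauge equivalent to $\pi^*\nabla^S$.

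The orthogonal complement of $\h$ in $\g_m$ is $\h$-invariant. So by Lemma \ref{trans}, $\nabla^S=(\nabla')^\lambda$ with $\nabla'$ a flat Cartan connection. The connection $\pi^*\nabla'$ has a parallel Lie frame, so it too is a flat Cartan connection. Define $\tilde\lambda(V)=\lambda(\pi_*V)$. Anchors of radial sections project to their restrictions on $S$. Hence $1-\tilde\lambda\#=\pi^*\Lambda$, and for radial $X$ the tensor $\bn_X\tilde\lambda$, computed with $\pi^*\nabla'$, is the pullback of $\bn'_X\lambda$. Therefore $(\pi^*\nabla')^{\tilde\lambda}=\pi^*\nabla^S$. This proves sufficiency.

Necessity is due to Fischer \cite{Fischer}; we include a proof. Let $\nabla^0$ be the canonical connection of $\g_0\times U$ and let $\nabla=(\nabla^0)^\lambda$. Consider the product Lie algebroid $TU\times\g_0$, and put
\[
 iX=(\#X,X),\qquad jV=(V,\lambda V).
\]
The map $i$ preserves brackets. Since $(i-j\#)Y=(0,\Lambda Y)$, the images of $i$ and $j$ are complementary. For constant $X$ we have $[iX,jV]=j\bn^0_XV+(0,(\bn^0_X\lambda)V)$, that is,
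\[
 [iX,jV]=j\bn_XV-i\nabla_VX.
\]
By the Leibniz rule this holds for all $X$. Define a two-form $\zeta$ by
\[
 [jV,jW]=i\zeta(V,W)+j\bigl([V,W]-\#\zeta(V,W)\bigr).
\]
The $i$-component of the Jacobi identity for $iX,jV,jW$ reads
\[
 \bn_X(\zeta(V,W))-\nabla_{[V,W]}X
 =\zeta(\bn_XV,W)+\zeta(V,\bn_XW)+[\nabla_W,\nabla_V]X,
\]
which is \eqref{exact}.
\end{proof}

The target data of a curved Yang--Mills--Higgs theory \cite{KS15,Fischer} are a Cartan algebroid, invariant metrics on base and fibers, and a form $\zeta$ satisfying \eqref{exact}. Fischer calls the theory \emph{pre-classical} when $\nabla$ is flat.

\begin{corollary}
Every curved Yang--Mills--Higgs theory with positive definite metrics becomes pre-classical, near any point of its target, after a field redefinition.
\end{corollary}

\noindent Fischer's example on $TS^7$ shows that this fails globally.

\section{Stable symmetry}\label{s5}
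We now drop all invariant structures and weaken the conclusion. Say $\g$ is \emph{stably an action algebroid} at $m$ if, for some $k$, the product algebroid $\g\times T\R^k$ has a Lie frame near $(m,0)$.

\subsection{Faithful representations}\label{faith}
The following is an infinitesimal form of the familiar principle that a stack with a faithful vector bundle is a quotient stack; compare \cite{EHKV}.

\begin{lemma}
If $\g$ has a representation on whose fiber at $m$ the isotropy $\h$ acts faithfully, then $\g$ is stably an action algebroid at $m$.
\end{lemma}
\begin{proof}
In a local trivialization the representation is $\#X+\Phi(X)$, where $\Phi$ is a matrix-valued bundle map with
\begin{equation}\label{MC}
 \Phi([X,Y])=\#X(\Phi(Y))-\#Y(\Phi(X))+[\Phi(X),\Phi(Y)].
\end{equation}
Enlarge $\Phi(X)$ by a diagonal block with entries $\#X(x^1),\dots,\#X(x^n)$, where the $x^i$ are local coordinates. Then \eqref{MC} still holds, and $\Phi\colon\g\to\mathfrak{gl}(d,\R)$ is injective at $m$.

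Choose an embedded ball $\Sigma\subset\operatorname{GL}(d,\R)$ through the identity, with tangent space there complementary to $\Phi(\g_m)$. On $\g\times T\Sigma$ define
\[
 \Psi(X,v)=s^{-1}\Phi(X)s+s^{-1}v,\qquad v\in T_s\Sigma.
\]
This is the matrix of the pulled-back representation in the frame $s$, so it also satisfies \eqref{MC}. It is a fiberwise isomorphism near $(m,1)$. By \eqref{MC}, the sections $\Psi^{-1}(\xi)$, with $\xi$ constant, satisfy $[\Psi^{-1}\xi,\Psi^{-1}\xi']=\Psi^{-1}[\xi,\xi']$. They provide a Lie frame.
\end{proof}

\subsection{A central extension}\label{central}
On $\R^3$, take weights $(d_1,d_2,d_3)=(1,1,2)$ and put
\[
 f=x_1^4+x_2^4+x_3^2,\qquad H=\sum_i d_ix_i\partial_i,\qquad
 \eta_0=f^{-1}\iota_H(dx_1\wedge dx_2\wedge dx_3).
\]
Since $Hf=4f$ and $\operatorname{div}H=4$, the form $\eta_0$ is closed on $\R^3\setminus0$. By Stokes' theorem, its integral over each sphere $\{f=\varepsilon\}$ is $P:=4\operatorname{vol}\{f\le1\}>0$.

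Define polynomial vector fields
\[
 V_i=f^{d_i}\partial_i-\tfrac13f^{d_i-1}(\partial_if)H.
\]
The functions $w_j=x_jf^{-d_j}$ satisfy $Hw_j=-3d_jw_j$, whence $V_i(w_j)=\delta_{ij}$. So the $V_i$ commute and form a frame on $\R^3\setminus0$. The one-forms
\[
 \iota_{V_i}\eta_0=f^{d_i-1}\iota_{\partial_i}\iota_H(dx_1\wedge dx_2\wedge dx_3)
\]
are polynomial too.

On $\R^6=\R^3\times\R^3$, the two factors provide commuting vector fields $V_1,\dots,V_6$. Put
\[
 \eta=\operatorname{pr}_1^*\eta_0+\sqrt2\,\operatorname{pr}_2^*\eta_0,
\]
a closed form on the dense open set $O=(\R^3\setminus0)^2$. Define $\g_\eta$ by a frame $X_1,\dots,X_6,z$, with
\[
 \#X_i=V_i,\qquad \#z=0,\qquad [X_i,X_j]=\eta(V_i,V_j)z,\qquad [X_i,z]=0,
\]
and give it the connection
\[
 \nabla X_i=-\iota_{V_i}\eta\otimes z,\qquad \nabla z=0.
\]
All these data are polynomial on $\R^6$.

Over $O$, the bracket is that of the central extension $TO\oplus_\eta\R$ of $TO$ by the closed form $\eta$. By density, $\g_\eta$ is a Lie algebroid on $\R^6$. Condition \eqref{compat} is trivial on pairs $(X_i,z)$. On pairs $(X_i,X_j)$ it reads
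\[
 d(\eta(V_i,V_j))=\Lie_{V_j}\iota_{V_i}\eta-\Lie_{V_i}\iota_{V_j}\eta.
\]
This follows from Cartan's formula, as $d\eta=0$ and $[V_i,V_j]=0$. So $(\g_\eta,\nabla)$ is a Cartan algebroid.

\subsection{The role of the center}
We use two results on integrability to a Lie groupoid. Every action algebroid is integrable \cite{Dazord}. On a connected manifold $O$, the extension $TO\oplus_\eta\R$ is integrable if and only if the periods of $\eta$ on two-spheres form a discrete subgroup of $\R$ \cite{AM,CF}.

\begin{theoremD}
A Cartan algebroid is stably an action algebroid at every point where its isotropy algebra has trivial center.

The hypothesis on the center cannot be omitted. The polynomial Cartan algebroid $\g_\eta$ is not integrable over any neighborhood of the origin, and is not stably an action algebroid there.
\end{theoremD}
\begin{proof}
The representation $\bn$ of $\h$ on $\g_m$ restricts to the adjoint representation on $\h$. It is therefore faithful when $\h$ has trivial center, and Lemma \ref{faith} applies.

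For any $k\ge0$, every neighborhood of the origin in $\R^6\times\R^k$ contains a product $O'$ of two punctured three-balls and a $k$-ball. Over $O'$, the algebroid $\g_\eta\times T\R^k$ is $TO'\oplus_\eta\R$. Its spherical periods include $P$ and $\sqrt2P$, so it is not integrable. Integrability passes to open subsets. Hence $\g_\eta\times T\R^k$ is not integrable near the origin, and so has no Lie frame there.
\end{proof}

In particular, the algebroids $\g_N$ of \ref{nilp} are stably action algebroids wherever $t\neq0$, although they are nowhere action algebroids.

\end{document}
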